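\documentclass{amsart}
\usepackage{amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\F{{\bf F}}
\def\WP{W_{\mathcal P}}
\def\WE{W_{\mathcal E}}
\def\WR{W_{\mathcal R}}
\def\WM{W_{\mathcal M}}
\renewcommand{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcounter{noteno}
\newenvironment{Note}%
 {\refstepcounter{noteno}\begin{small}\medbreak\par\noindent{\bf Note~\thenoteno.}}%
 {\hfill$\Box$\end{small}\par\medbreak}

\begin{document}

\title[Waring's problem for functions]{The Fermat quartic, Waring's problem
for functions, and a $p$-adic detour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every complex rational function is a sum of three fourth powers of rational
functions, and two do not suffice. The same holds for meromorphic functions.
For these two classes, this settles the exponent~$4$ in the Waring problem
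studied by Newman, Slater, Hayman, and Gundersen. The proof is an explicit
identity over the cubic field of discriminant~$49$. For a general
exponent~$n$, the classical bound of $n$ summands is lowered to $n/2+3$. For
polynomials we obtain a partial result: Abel's theorem, read $2$-adically and
$5$-adically, excludes all representations of~$z$ by three fourth or fifth
powers, apart from one degenerate configuration.
\end{abstract}

\maketitle

In 1770, Waring asserted that every positive integer is a sum of nineteen
fourth powers. Two centuries later, Problem~2.26 of Hayman's
collection~\cite{HaLi} put the corresponding question to analysts: \emph{how
many $n$th powers are needed to represent an arbitrary entire function?} The
question has since been studied in four classes: polynomials~($\mathcal P$),
entire functions~($\mathcal E$), rational functions~($\mathcal R$), and
functions meromorphic in the plane~($\mathcal M$). We write $\WP(n)$,
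$\WE(n)$, $\WR(n)$, $\WM(n)$ for the least number of summands that always
suffices in each class.

It is enough to represent the function~$z$, since anything can then be
substituted for it. Constant coefficients do not matter, complex numbers
being $n$th powers. The classical identity
\begin{equation}\label{classic}
\sum_{\zeta^n=1}\zeta^{-1}(1+\zeta z)^n=n^2z\qquad(n\ge2)
\end{equation}
thus shows that all four numbers are at most~$n$. In the other direction,
Newman and Slater~\cite{NeSl} and Hayman~\cite{Hayman} used Wronskians to
obtain
\begin{equation}\label{lower}
\begin{array}{ll}
\WP(n)>\frac12+\sqrt{n+\frac14},\qquad&\WE(n)\ge\frac12+\sqrt{n+\frac14},\\
\WR(n)>\sqrt{n+1},&\WM(n)\ge\sqrt{n+1};
\end{array}
\end{equation}
see the survey of Gundersen and Hayman~\cite{GuHa}. These bounds dispose of
squares. They also dispose of cubes, once it is known from a construction of
Gross and Osgood~\cite{GrOs} that $\WM(3)=2$.

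For fourth powers they leave the choice between $3$ and~$4$, and as far as we
know it has remained undecided. The closest result is a negative one:
Lundqvist, Oneto, Reznick, and Shapiro~\cite{LORS} showed that $z$ is not a
sum of three fourth powers of quadratic polynomials. It turns out that a
single finite pole changes the answer:
\begin{equation}\label{main}
z=-\frac1{6272}\sum_{\theta^3=7\theta+7}\frac1{3\theta^2-7}
\left(\frac{6(z+1)^2+2\theta(z^2-1)-\theta^2(z-1)^2}{z-1}\right)^{4}.
\end{equation}
Consequently $\WR(4)=\WM(4)=3$. This paper proves~\eqref{main}, examines what
poles can do for higher exponents, and describes an arithmetic obstacle to
doing without them.

\medskip\noindent
{\bf Plan of the paper.}
Section~\ref{quartic-sec} relates the problem to contacts with the Fermat
quartic and establishes our main result, Theorem~\ref{main-thm}.
Section~\ref{higher-sec} gives the bounds $\WR(n)\le n/2+3$ and $\WM(6)\le4$.
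Section~\ref{poly-sec} is devoted to polynomials. There, a representation
of~$z$ is converted into a relation between two points of a Fermat curve, and
this relation is solved for $n=4$ and $n=5$. Section~\ref{further-sec}
collects consequences for other fields and for binary forms.

\smallskip\noindent
{\bf Warning.}
We do not determine $\WP(4)$ or $\WE(4)$. Corollary~\ref{poly-cor} says
exactly which polynomial configuration escapes our argument.

\section{The Fermat quartic, its lines, and a conic}\label{quartic-sec}

Let $\F_n$ be the smooth plane curve
\[
X^n+Y^n+Z^n=0,
\]
of genus $(n-1)(n-2)/2$. Its Hessian is a multiple of $(XYZ)^{n-2}$, so that
its inflection points are the $3n$ points where a coordinate vanishes. The
tangent at any of them meets $\F_n$ nowhere else. For $n\ge4$ we call these
points the \emph{hyperflexes}.

\subsection{What to look for.}
Suppose that three binary forms of the same degree satisfy
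\[
f^4+g^4+h^4=\ell_1\,\ell_2^3\,k^4,
\]
where $\ell_1,\ell_2$ are independent linear forms and $k\neq0$. Division by
$(\ell_2k)^4$ then represents the coordinate $z=\ell_1/\ell_2$. Geometrically,
we want a rational curve whose contacts with $\F_4$ are multiples of~$4$,
except for two, which are congruent to $1$ and~$3$.

An ordinary inflectional tangent would do, but the Fermat quartic has none.
The next candidate is a conic with contacts $(4,3,1)$. This imposes five
conditions on five parameters, which is encouraging, although the example of
lines shows that such a count proves nothing. We therefore exhibit the conic.

\subsection{The identity.}
Let $\theta$ range over the three roots of
\[
\chi(\theta)=\theta^3-7\theta-7,
\]
a polynomial of discriminant~$49$, and put
$\mu_j=\sum_\theta\theta^j/\chi'(\theta)$. Partial fractions give
\[
\sum_{j\ge0}\mu_jx^j=\frac{x^2}{1-7x^2-7x^3}.
\]
Define also the integers $c_j$ by
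\[
\sum_{j=0}^8c_jx^j=(2+2x-3x^2)^4=(4+8x-8x^2-12x^3+9x^4)^2 .
\]
The two sequences are as follows:
\[
\begin{array}{c|rrrrrrrrr}
j&0&1&2&3&4&5&6&7&8\\ \hline
\mu_j&0&0&1&0&7&7&49&98&392\\
c_j&16&64&0&-224&-56&336&0&-216&81\\ \hline
-c_j\mu_j/392&0&0&0&0&1&-6&0&54&-81
\end{array}
\]
Since $(2w^2+2\theta w-3\theta^2)^4=\sum_jc_j\theta^jw^{8-j}$, the last row
says that
\begin{equation}\label{conic}
\begin{split}
\sum_\theta\frac{(2w^2+2\theta w-3\theta^2)^4}{3\theta^2-7}
&=-392\,(w^4-6w^3+54w-81)\\
&=-392\,(w+3)(w-3)^3 .
\end{split}
\end{equation}
The contacts $4,3,1$ occur at $w=\infty,3,-3$.

\begin{theorem}[Three fourth powers]\label{main-thm}
Every rational function is a sum of three fourth powers of rational
functions. Every meromorphic function is a sum of three fourth powers of
meromorphic functions. In both cases the number three is best possible:
\[
\WR(4)=\WM(4)=3.
\]
\end{theorem}

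\begin{proof}
Set $w=3(z+1)/(z-1)$ in~\eqref{conic}. Then $w+3=6z/(z-1)$ and
$w-3=6/(z-1)$, while
\[
2w^2+2\theta w-3\theta^2
=3\,\frac{6(z+1)^2+2\theta(z^2-1)-\theta^2(z-1)^2}{(z-1)^2}.
\]
As $392\cdot6^4/3^4=6272$, we obtain~\eqref{main}. Any rational or
meromorphic function may be substituted there for~$z$, except the
constant~$1$, which is already a fourth power.

The lower bound is contained in~\eqref{lower}, and here is a direct argument.
Suppose that $f^4+g^4=z$ with $f,g$ meromorphic, and let $\zeta^4=-1$. Then
\[
t\longmapsto\bigl(f(t^4):g(t^4):\zeta t\bigr)
\]
extends to a holomorphic map from $\C$ to a curve of genus~$3$. By Picard's
theorem it is constant. Thus $f(t^4)$ and $g(t^4)$ are constant multiples
of~$t$. Being even, they vanish, a contradiction.
\end{proof}

\section{Higher exponents: half as many summands}\label{higher-sec}

Identity~\eqref{classic} isolates a term near one end of the binomial
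expansion. A term near the middle is cheaper to isolate, and it serves just
as well when poles are allowed.

Let $n\ge3$, and let $b$ be the least integer that exceeds $n/2$ and is prime
to~$n$. The only integer of $[0,n]$ congruent to $b$ modulo $b+1$ is $b$
itself, so that
\begin{equation}\label{filter}
\sum_{\zeta^{b+1}=1}\zeta^{-b}(1+\zeta t)^n=(b+1)\binom nb t^b .
\end{equation}
Choose positive integers $r,s$ with $br=1+ns$. Setting $t=z^r$ and dividing by
$z^{ns}$ gives
\[
\sum_{\zeta^{b+1}=1}\zeta^{-b}\left(\frac{1+\zeta z^r}{z^s}\right)^n
=(b+1)\binom nb z .
\]
For instance, $\sum_{\zeta^4=1}\zeta\,(z^{-1}+\zeta z)^5=40z$. We have proved:

\begin{theorem}\label{half-thm}
For every $n\ge3$,
\[
\WM(n)\le\WR(n)\le
\begin{cases}
(n+3)/2&\text{if $n$ is odd},\\
n/2+2&\text{if $n\equiv0\pmod4$},\\
n/2+3&\text{if $n\equiv2\pmod4$}.
\end{cases}
\]
\end{theorem}

\begin{Note}\emph{On earlier upper bounds.}
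Formula~\eqref{filter} is the classical decomposition of a binary monomial,
from Sylvester's theory. Substituting monomials into such decompositions is
also a known device; see Carlini and Oneto~\cite{CaOn} as well
as~\cite{LORS}. Our only addition is the division by $z^{ns}$, which turns it
into a bound for rational functions. For polynomials, Ferudun~\cite{Ferudun}
has recently written $xy^{15}$ as a sum of six eighth powers of quadratic
forms (see the account in~\cite{BrSh}). This gives $\WP(8)\le6$, and hence
the case $n=8$ of Theorem~\ref{half-thm}.
\end{Note}

Theorems~\ref{main-thm} and~\ref{half-thm} improve on~\eqref{classic} for all
$n\ge4$ except $n=6$. For that exponent one can call on the elliptic functions
of the hexagonal lattice, as is done for cubes.

\begin{proposition}\label{six-prop}
One has $\WM(6)\le4$.
\end{proposition}

\begin{proof}
Write $60\,t(t-1)^2=\sum_{j=0}^6\binom6j\nu_jt^j$, so that
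$(\nu_j)=(0,10,-8,3,0,0,0)$. Whatever the constant~$c$,
\[
27\nu_j+72\nu_{j+1}+102\nu_{j+2}+32\nu_{j+3}+c\,\nu_{j+4}=0
\qquad(j=0,1,2).
\]
For all but finitely many $c$, the polynomial $27+72x+102x^2+32x^3+cx^4$ has
four distinct roots $x_i$. The recurrence then gives
$\nu_j=\sum_i\lambda_ix_i^j$ for $0\le j\le6$ and suitable
constants~$\lambda_i$. In other words,
\begin{equation}\label{sixth}
60\,t(t-1)^2=\sum_{i=1}^4\lambda_i(1+x_it)^6 .
\end{equation}
Let $\wp(w)$ be the Weierstra{\ss} function with $\wp'^2=4\wp^3-4$, and put
\[
t=-\frac4{\wp'(w)^2},\qquad k=\frac{\wp(w)}{w\,\wp'(w)} .
\]
Since $\wp(\zeta w)=\zeta^{-2}\wp(w)$ when $\zeta^6=1$, both $t$ and $k$ are
meromorphic functions of $z=w^6$. Moreover $t-1=-4\wp^3/\wp'^2$, whence
$t(t-1)^2=-64\,z\,k^6$. It remains to divide~\eqref{sixth} by~$k^6$.
\end{proof}

Together with~\eqref{lower}, these results give the following ranges.
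\begin{center}
\begin{tabular}{c|ccccccc}
\hline
$n$&4&5&6&7&8&9&10\\ \hline
$\WR(n)$&{\bf3}&3--4&3--6&3--5&4--6&4--6&4--8\\
$\WM(n)$&{\bf3}&3--4&3--4&3--5&3--6&4--6&4--8\\ \hline
\end{tabular}
\end{center}

\section{Polynomials: a $p$-adic detour}\label{poly-sec}

Can the pole be removed from~\eqref{main}? By~\eqref{classic}
and~\eqref{lower}, the equation
\begin{equation}\label{three}
f^n+g^n+h^n=z
\end{equation}
has polynomial solutions for $n\le3$ and none for $n\ge6$. Wronskians leave
$n=4$ and $n=5$ undecided. We approach these two cases through Abel's theorem.

\subsection{A relation between two points.}
Let $f,g,h$ be polynomials satisfying~\eqref{three}, and let $e\ge1$ be the
largest of their degrees. They have no common zero, so they define a morphism
$\gamma=(f:g:h)$ from $\PP^1$ to $\PP^2$, whose image cycle has degree~$e$. The
pull-back of $\F_n$ by $\gamma$ is the divisor $(ne-1)(\infty)+(0)$. Set
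$P=\gamma(\infty)$ and $Q=\gamma(0)$. By the projection formula, the image
cycle cuts out $(ne-1)P+Q$ on $\F_n$. Hence
\begin{equation}\label{abel}
(ne-1)P+Q\sim eH,
\end{equation}
where $H$ is a line section and $\sim$ denotes linear equivalence. This
relation can be solved completely.

\begin{theorem}\label{two-thm}
Let $n\in\{4,5\}$ and $e\ge1$. If two points $P,Q$ of $\F_n$
satisfy~\eqref{abel}, then $P=Q$ and this point is a hyperflex.
\end{theorem}

Every hyperflex $P_0$ satisfies $nP_0\sim H$, so that~\eqref{abel} can be
written as
\begin{equation}\label{mult}
Q-P_0\sim N(P-P_0),\qquad N:=1-ne .
\end{equation}
It suffices to prove that $P$ is a hyperflex. Indeed, the choice $P_0=P$ then
gives $Q\sim P$, and so $Q=P$ because the genus is positive.

Two standard remarks will be used. First, linear equivalence is preserved by
direct image under a nonconstant morphism of smooth projective curves.
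Second, the points and the function involved in~\eqref{abel} are defined over
a finitely generated field. Such a field embeds in $\C_p$, the completed
algebraic closure of $\mathbb Q_p$, and we may therefore work over~$\C_p$. We
normalize by $|p|=1/p$, and we write $O(a)$ for \emph{any element of absolute
value at most~$|a|$}.

\begin{Note}\emph{On torsion points.}
When $P=Q$, relation~\eqref{mult} says that $P-P_0$ is a torsion class. That
case of Theorem~\ref{two-thm} is contained in the work of
Coleman~\cite{Coleman} and of Coleman, Tamagawa, and Tzermias~\cite{CTT}, who
showed that the hyperflexes are the only such points. In~\eqref{mult} there is
no \emph{a priori} reason for $P-P_0$ to be torsion. We do follow Coleman in
studying quotients of $\F_n$ at a prime that divides~$n$. The factorization of
Laurent series used in Proposition~\ref{abel-prop} is in the spirit of
Anderson's $p$-adic soliton theory~\cite{Anderson}. No result of these papers
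is needed below.
\end{Note}

\subsection{The quartic and Euler's addition formula.}
Consider the elliptic curve
\[
\psi^2=1+\varphi^4,
\]
with origin $(0,1)$. The opposite of $(\varphi,\psi)$ is $(-\varphi,\psi)$.
Whenever the denominators are nonzero, addition is given by Euler's
formul{\ae}
\begin{equation}\label{euler}
\begin{aligned}
\varphi_{A+B}&=\frac{\varphi_A\psi_B+\varphi_B\psi_A}
{1-\varphi_A^2\varphi_B^2},\\
\psi_{A+B}&=\frac{\psi_A\psi_B(1+\varphi_A^2\varphi_B^2)
+2\varphi_A\varphi_B(\varphi_A^2+\varphi_B^2)}
{(1-\varphi_A^2\varphi_B^2)^2}.
\end{aligned}
\end{equation}
On a large part of the curve, multiplication by $N$ is $2$-adically almost
linear.

\begin{proposition}\label{lin-prop}
Let $A=(\varphi,\psi)$ be a point over $\C_2$ with $|\varphi|\le1$ and
$|\psi|=1$. For every integer $N\equiv1\pmod4$, the point $NA$ is affine and
\[
\varphi_{NA}=\varphi\cdot\Bigl(N+O\bigl(2(N-1)\varphi^4\bigr)\Bigr).
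\]
\end{proposition}

\begin{proof}
Put $T=\varphi^4$, so that $|1-T|=|1+T|=1$. Let $S$ be the set of affine
points $B$ with $\varphi_B=O(2\varphi)$ and $\psi_B=1+O(8T)$. It
contains~$2A$, since
\[
\varphi_{2A}=\frac{2\varphi\psi}{1-T},\qquad
\psi_{2A}=1+\frac{8T}{(1-T)^2}.
\]
For $B,B'\in S$, every monomial of degree~$4$ in $\varphi_B,\varphi_{B'}$ is
$O(16T)$. It follows from~\eqref{euler} that $S$ is a subgroup, in which
\[
\varphi_{B+B'}=\varphi_B+\varphi_{B'}+O(8T\varphi_B)+O(8T\varphi_{B'}),
\qquad
\varphi_{2B}=2\varphi_B\bigl(1+O(8T)\bigr).
\]
By induction, the first formula gives
$\varphi_{kB}=k\varphi_B+O(8T\varphi_B)$. For odd $k$ this reads
\[
\varphi_{kB}=k\varphi_B\bigl(1+O(8T)\bigr),
\]
and the second formula extends this last estimate to all integers~$k$.

Take $B=2A$ and $k=(N-1)/2$. The point $D=(N-1)A$ then satisfies
\[
\varphi_D=(N-1)\frac{\varphi\psi}{1-T}\bigl(1+O(8T)\bigr),\qquad
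\psi_D-1=\frac{\varphi_D^4}{\psi_D+1}=O\bigl(\tfrac12(N-1)^4T\bigr).
\]
Now $\psi^2/(1-T)=1+O(2T)$, and $4$ divides $N-1$. Therefore
\[
\varphi\psi_D+\varphi_D\psi=\varphi\bigl(N+O(2(N-1)T)\bigr),\qquad
1-\varphi^2\varphi_D^2=1+O(2(N-1)T).
\]
By~\eqref{euler}, the quotient of these two quantities is $\varphi_{A+D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two-thm} for $n=4$]
Suppose that $P=(X:Y:Z)$ is not a hyperflex. As $X^4+Y^4+Z^4=0$, the largest
of the three absolute values is attained at least twice. After permuting the
coordinates, we have $0<|X|\le|Y|=|Z|$. The morphism
\[
(X:Y:Z)\longmapsto(\varphi,\psi)=(X/Y,\ iZ^2/Y^2)
\]
maps $\F_4$ to our elliptic curve and sends some hyperflex to the origin.
By~\eqref{mult}, the image of $Q=(X':Y':Z')$ is $N$ times that of~$P$.
Proposition~\ref{lin-prop} applies and gives
\[
\frac{X'}{Y'}=N\,\frac XY\,(1+\varepsilon),\qquad
\varepsilon=O\bigl(2(N-1)X^4/Y^4\bigr).
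\]
Since $|\varepsilon|\le|8|$, we have $(1+\varepsilon)^{-4}=1+O(4\varepsilon)$,
and so
\[
(Y'/X')^4=N^{-4}(Y/X)^4+O\bigl(8(N-1)\bigr).
\]
The same holds with $Z$ in place of~$Y$. Adding the two relations, and using
the equation of $\F_4$ on both sides, we find
\[
-1=-N^{-4}+O\bigl(8(N-1)\bigr).
\]
But $N+1$ and $N^2+1$ are both congruent to $2$ modulo~$4$, so that
$|N^4-1|=|4(N-1)|$. As $N\ne1$, this is a contradiction.
\end{proof}

\subsection{The quintic and two Abelian integrals.}
For $n=5$ we work over $\C_5$ and use a quotient of genus~$2$. The formul{\ae}
\[
\eta=\frac{XY}{Z^2},\qquad \xi=\frac{X^5-Y^5}{Z^5}
\]
map $\F_5$ onto the smooth projective model $\Gamma$ of the curve
$\xi^2=1-4\eta^5$. The hyperflexes with $Z=0$ go to the unique point $\infty$
at infinity.

Put $\eta=s^{-2}-1$. Then $s^{10}(1-4\eta^5)=-4(1-5E)$, where
\[
E=s^2-2s^4+2s^6-s^8+\tfrac14s^{10}.
\]
The binomial series $(1-5E)^{\pm1/2}$ converge for $|s|<R:=5^{1/10}$. On that
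disc we thus have a parametrization
\[
A(s)=\bigl(s^{-2}-1,\ 2i\,s^{-5}\sqrt{1-5E}\,\bigr),\qquad A(0)=\infty .
\]
It is injective, and $s-\sigma$ is a local parameter at each point
$A(\sigma)$. Up to a constant factor, the holomorphic differentials
$d\eta/\xi$ and $\eta\,d\eta/\xi$ have as primitives the odd power series
\[
J_1(s)=\int_0^s\frac{s^2\,ds}{\sqrt{1-5E}},\qquad
J_2(s)=\int_0^s\frac{(1-s^2)\,ds}{\sqrt{1-5E}} .
\]
Abel's theorem takes the following form.

\begin{proposition}\label{abel-prop}
Let $\sigma_1,\dots,\sigma_m$ lie in the closed unit disc, repetitions being
allowed. If $\sum_kA(\sigma_k)\sim m\infty$, then $\sum_kJ_j(\sigma_k)=0$ for
$j=1,2$.
\end{proposition}

\begin{proof}
We may assume that no $\sigma_k$ is zero. Let $G$ be a function on $\Gamma$
with divisor $\sum_kA(\sigma_k)-m\infty$. It is a polynomial in $\eta,\xi$,
and its expansion in $s$ factors as
\[
G=U(s)\prod_k(1-\sigma_k/s),
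\]
where $U$ is a power series that converges and has no zero for $|s|<R$.
Normalize $G$ so that $U(0)=1$.

Fix $r$ with $1<r<R$, and consider the Banach algebra of Laurent series
$\sum_{l\in\Z}a_ls^l$ with $|a_l|r^l\to0$ as $|l|\to\infty$, normed by
$\max_l|a_l|r^l$. The absence of zeros gives $\|U-1\|<1$, by the Newton
polygon. Also $\|\sigma_k/s\|<1$. Hence $\|G-1\|<1$, and
\begin{equation}\label{logs}
\log G=\log U+\sum_k\log(1-\sigma_k/s),
\end{equation}
each logarithm being defined by the usual series.

Let $\rho(L)$ be the coefficient of $s^{-1}$ in $L\cdot J_j'$. This is a
continuous linear form on the algebra. It vanishes on every polynomial in~$G$,
by the residue theorem on $\Gamma$, since the corresponding differential has
no pole other than~$\infty$. So $\rho(\log G)=0$. It also vanishes on the power
series $\log U$. Finally, $\rho(\log(1-\sigma/s))=-J_j(\sigma)$ by termwise
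computation. Apply $\rho$ to~\eqref{logs}.
\end{proof}

Next we locate the zeros of the two integrals. Let $\Z_5\langle s\rangle$ be
the ring of power series whose coefficients lie in $\Z_5$ and tend to zero.

\begin{proposition}\label{fact-prop}
There exist $U_1,U_2\in1+5\Z_5\langle s\rangle$ such that
\[
J_1(s)=2s^3(1-s^2)\,U_1(s^2),\qquad J_2(s)=s(1-s^2)^2\,U_2(s^2).
\]
\end{proposition}

\begin{proof}
We have $(1-5E)^{-1/2}=1+\frac52E+\sum_{k\ge2}b_k5^kE^k$, with $b_k\in\Z_5$.
In either integral, integration of the $k$th term divides the coefficients by
integers at most $10k+3$, and $10k+3<5^k$ when $k\ge2$. These terms therefore
contribute an element of $5\Z_5\langle s\rangle$. In the term $k=1$, the
factor~$5$ is lost only by the monomial~$s^4$, whose coefficient is $1$ in
$s^2E$ and $-3$ in $(1-s^2)E$. Thus $J_1,J_2\in\Z_5\langle s\rangle$ and,
modulo~$5$,
\begin{equation}\label{mod5}
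J_1\equiv\frac{s^3}3+\frac{s^5}2\equiv2s^3(1-s^2),\qquad
J_2\equiv s-\frac{s^3}3-\frac{3s^5}2\equiv s(1-s^2)^2 .
\end{equation}

The point $A(1)$ is $(0,\epsilon)$ with $\epsilon=\pm1$, and $\xi-\epsilon$
has divisor $5A(1)-5\infty$. Proposition~\ref{abel-prop} and oddness give
$J_1(\pm1)=J_2(\pm1)=0$. Moreover $J_2'(\pm1)=0$. Hence $J_1$ is divisible by
$s^3(1-s^2)$ and $J_2$ by $s(1-s^2)^2$. These divisors are monic up to sign,
so the quotients lie in $\Z_5\langle s\rangle$. They are even,
and~\eqref{mod5} determines them modulo~$5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two-thm} for $n=5$]
Call the coordinate $Z$ \emph{bad} for a point of $\F_5$ if
$|X^5-Y^5|<|Z^5|$, and similarly for $X$ and~$Y$. A point has at most one bad
coordinate. Otherwise, after scaling so that the largest coordinate is a unit,
$X^5,Y^5,Z^5$ would have the same nonzero residue, and their sum could not
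vanish. We may thus assume that $Z$ is bad neither for $P$ nor for~$Q$.

The image of each point in $\Gamma$ is then either $\infty$ or a point with
$|\xi|\ge1$. In the second case $|1+\eta|\ge1$, for $|1+\eta|<1$ would imply
$|1-4\eta^5|<1$. So the images of $P$ and $Q$ are $A(\sigma)$ and $A(\tau)$,
with $|\sigma|,|\tau|\le1$. Take in~\eqref{mult} a hyperflex $P_0$ with $Z=0$.
Then $(5e-1)A(\sigma)+A(\tau)\sim5e\infty$, and Proposition~\ref{abel-prop}
gives
\begin{equation}\label{JJ}
J_j(\tau)=N\,J_j(\sigma)\qquad(j=1,2).
\end{equation}

Suppose that $P$ is not a hyperflex, so that $\sigma\notin\{0,\pm1\}$. By
Proposition~\ref{fact-prop}, both sides of~\eqref{JJ} are nonzero. Set
$V=U_2/U_1$, which lies in $1+5\Z_5\langle s\rangle$. Dividing one equation by
the other, we obtain
\[
(\tau^{-2}-1)V(\tau^2)=(\sigma^{-2}-1)V(\sigma^2),
\]
that is,
\[
\frac{\sigma^2-\tau^2}{\tau^2(1-\sigma^2)}
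=\frac{V(\sigma^2)-V(\tau^2)}{V(\tau^2)} .
\]
In absolute value, the left side is at least $|\sigma^2-\tau^2|$ and the right
side is at most $|5|\,|\sigma^2-\tau^2|$. Hence $\tau=\pm\sigma$. As $J_1$ is
odd, \eqref{JJ} now forces $N=\pm1$, whereas $N=1-5e\le-4$.
\end{proof}

\subsection{What remains of the polynomial problem.}
We can now return to equation~\eqref{three}.

\begin{corollary}\label{poly-cor}
Let $n\in\{4,5\}$, and suppose that polynomials $f,g,h$ satisfy
$f^n+g^n+h^n=z$. Then, after a permutation of $f,g,h$,
\[
h(0)=0,\qquad \deg h<\deg f=\deg g,\qquad
\frac{f(0)}{g(0)}=\lim_{z\to\infty}\frac{f(z)}{g(z)},
\]
and $\deg f\ge n+1$. In particular, there is no solution in which the three
degrees are equal, none with $f(0)g(0)h(0)\ne0$, and none of degree at
most~$n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{two-thm}, after a permutation we have
$\gamma(0)=\gamma(\infty)=(\zeta:1:0)$ with $\zeta^n=-1$. This gives the three
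displayed conditions. The polynomial $u=f-\zeta g$ vanishes at~$0$. It is not
identically zero, since $z$ is not an $n$th power. The other $n-1$ factors
$f-\zeta'g$ of $f^n+g^n$ have degree $e=\deg f$. Comparing degrees in
$f^n+g^n=z-h^n$ yields
\[
(n-1)e+1\le(n-1)e+\deg u=n\deg h\le n(e-1),
\]
so that $e\ge n+1$.
\end{proof}

The remaining configuration cannot be excluded by~\eqref{abel} alone, since
that relation does hold when $P=Q$ is a hyperflex. To go further, one would
have to use the rationality of the curve $\gamma(\PP^1)$, which played no part
in Theorem~\ref{two-thm}.

\section{Further connections}\label{further-sec}

\subsection{Other fields and rings.}
Identity~\eqref{main} has algebraic coefficients. Hence, in \emph{any} field
containing the algebraic numbers, every element is a sum of three fourth
powers. This applies to the function field of a complex variety, and to the
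meromorphic functions on a connected complex manifold.

The only denominator in~\eqref{main} is $z-1$, which gives some information on
Hayman's original class as well. \emph{An entire function $G$ that omits a
value $c$ is a sum of three fourth powers of entire functions.} If $c\ne0$,
substitute $z=G/c$. If $c=0$, then $G$ is itself a fourth power.

\subsection{Binary forms.}
The $n$-rank of a binary form of degree $nd$ is the least number of $n$th
powers of forms of degree~$d$ that add up to it~\cite{CaOn,LORS}. Brosch and
Shapiro~\cite{BrSh} have recently proved that it never exceeds~$n$. In this
language, $\WP(n)$ is the least $n$-rank of the monomials $xy^{nd-1}$,
$d\ge1$, and the result of~\cite{LORS} quoted in the introduction says that
$xy^7$ has $4$-rank four. Corollary~\ref{poly-cor} extends it to $xy^{11}$ and
$xy^{15}$. By contrast, \eqref{main} writes the octic $xy^3(x-y)^4$ as a sum
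of three fourth powers of quadratic forms.

\subsection*{Conclusion.}
For rational and meromorphic functions, Waring's problem is now settled up to
the exponent~$4$. The next question is whether $\WR(5)$ equals $3$ or~$4$. For
polynomials, the value of $\WP(4)$ depends only on the configuration of
Corollary~\ref{poly-cor}. For large exponents, a wide gap remains between the
lower bound $\sqrt{n+1}$ and the upper bound $n/2+3$.

\end{document}
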